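\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ngl}{\mathfrak{e}}
\allowdisplaybreaks

\begin{document}

\title[Sharp level set asymptotics for log-correlated fields]{Sharp level set asymptotics and the freezing transition for general log-correlated Gaussian fields}
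\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Gaussian field on a box of side $N$ in $\Z^d$ whose covariance is logarithmic up to a bounded error. Ganguly and Nam proved that its low temperature Gibbs measure has Poisson-Dirichlet weights. Their main input was that $e^{(\sqrt{2d}+o(1))t}$ points lie within a large fixed distance $t$ of the maximum, and they posed the problem of sharpening this estimate.

We solve this problem under the same hypotheses. At every depth $1\ll t\ll\log N$, the size of the level set is asymptotic to an explicit universal function of $t$ times the critical partition function. We also find the asymptotics of the partition function along every sequence of temperatures tending to the freezing point. Away from the boundary we prove more: with high probability, a single formula gives the sizes of the level sets in terms of partition functions at all large depths simultaneously, including depths of order $\log N$, with a polynomially small relative error. To our knowledge, this last statement is new even for branching Brownian motion and the planar Gaussian free field.

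The proof uses neither a Markov property nor convergence of the covariance. It compares two depths by moving one point of the field from the first to the second, and it controls the response of the other points by Gaussian regression.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A particle in a logarithmically correlated Gaussian potential is among the simplest finite dimensional systems with a glass transition. Let $\phi_N$ be a centered Gaussian field on a box of side $N$ in $\Z^d$, with
\[
\cov(\phi_{N,u},\phi_{N,v})\approx\log\frac{N}{|u-v|}.
\]
The weights $e^{\beta\phi_{N,v}}$ form a lattice version of Kahane's Gaussian multiplicative chaos \cite{K}. For $\beta<\beta_c=\sqrt{2d}$ they are spread over polynomially many sites. For $\beta>\beta_c$ they freeze onto a few distant clusters, whose masses were predicted by Carpentier and Le Doussal \cite{CL} to have Poisson-Dirichlet statistics.

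The thermodynamics of this system is encoded in its density of states, that is, in the number of sites above each level. Ganguly and Nam \cite{GN} made this the basis of a proof of the Poisson-Dirichlet law for all fields whose covariance is logarithmic up to a bounded error. They showed that the number of sites within a large fixed distance $t$ of the maximum lies between $e^{(\beta_c-\e)t}$ and $e^{(\beta_c+\e)t}$, and they singled out sharper versions of this bound as an important open problem.

Sharp asymptotics are known for branching processes, where they come from conditioning on an early generation. A general field has no such structure. Its covariance error may also oscillate arbitrarily with the positions, the scale and $N$, so there need not be a limiting object to compare with. We show that exact asymptotics hold nevertheless, with universal constants. Near the maximum, the whole effect of the covariance error is absorbed by one random variable, the critical partition function of the field itself.

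\subsection{Main results}

Let $V_N=\{0,\dots,N-1\}^d$, and let $V_N^\delta$ consist of the points at $\ell^\infty$-distance at least $\delta N$ from $\Z^d\setminus V_N$. Let $\phi=(\phi_v)_{v\in V_N}$ be a centered Gaussian field, whose dependence on $N$ we suppress. Put
\[
n=\log N,\qquad \ell(u,v)=n-\log_+|u-v|.
\]
The following hypotheses are those of \cite{DRZ,GN}.

\begin{assumption}\label{a1}
There is $K_0$ such that, for all $N$ and $u,v\in V_N$, we have $\var\phi_v\le n+K_0$ and
\[
\cov(\phi_u,\phi_v)\ge\max\{\var\phi_u,\var\phi_v\}-\log_+|u-v|-2K_0 .
\]
\end{assumption}

\begin{assumption}\label{a2}
For each $\delta>0$ there is $K(\delta)$ such that $|\cov(\phi_u,\phi_v)-\ell(u,v)|\le K(\delta)$ for all $N$ and $u,v\in V_N^\delta$.
\end{assumption}

Under these assumptions the maximum is tight around
\[
m_N=\beta_cn-\frac{3}{2\beta_c}\log n
\]
by \cite{DRZ}. Write $\mu=m_N/n$. The level set at depth $t$, and the partition functions of a set $U\subseteq V_N$, are
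\[
\Gamma_N(t)=\{v:\phi_v\ge m_N-t\},\qquad Z_N(\beta,U)=\sum_{v\in U}e^{\beta(\phi_v-m_N)},\qquad W_N(U)=\frac{Z_N(\beta_c,U)}{n}.
\]
We omit $U$ when $U=V_N$. Our first result settles the problem raised in \cite{GN}, and gives the finite size scaling of the freezing transition.

\begin{maintheorem}\label{thm1}
Under Assumptions \ref{a1} and \ref{a2}, the sequence $\log W_N$ is tight. If $t=t_N$ satisfies $t\to\infty$ and $t/n\to0$, then
\begin{equation}\label{main1}
|\Gamma_N(t)|=(1+o(1))\,\frac{W_N}{\beta_c}\;t\,e^{\mu t-t^2/2n}.
\end{equation}
If $\beta=\beta_N$ is any sequence converging to $\beta_c$, then
\begin{equation}\label{main2}
Z_N(\beta)=(1+o(1))\,W_N\int_0^\infty y\,e^{(\mu-\beta)y-y^2/2n}\,dy .
\end{equation}
In both formulas $o(1)$ tends to zero in probability.
\end{maintheorem}

We deduce this from a rigidity theorem, which is quantitative and treats all depths at once. Set
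\[
R(t)=\min\{t,\,n/t\},\qquad \Phi_N(t)=\int_0^\infty y\,e^{-(y-t)^2/2n}\,dy .
\]

\begin{maintheorem}\label{thm2}
Suppose Assumption \ref{a2} holds, and fix $\delta\in(0,1/10)$. There are $c,C>0$ with the following property. Let $t_0\ge C$, and let $U\subseteq V_N^\delta$ be a deterministic set containing a cube of side at least $\delta N$. Then, with probability at least $1-Ct_0^{-c}$, both statements below hold.
\begin{enumerate}
\item[(i)] For all $t\in[t_0,n/t_0]$,
\[
|\Gamma_N(t)\cap U|=\big(1+O(R(t)^{-c})\big)\,\frac{W_N(U)}{\beta_c}\;t\,e^{\mu t-t^2/2n}.
\]
\item[(ii)] For all $t\in[t_0,m_N-\delta n]$, with $\beta=(m_N-t)/n$,
\[
|\Gamma_N(t)\cap U|=\big(1+O(t^{-c})\big)\,\frac{t\,e^{\beta t}}{\beta\,\Phi_N(t)}\,Z_N(\beta,U).
\]
\end{enumerate}
All constants depend only on $d$, $\delta$ and $K(\delta/2)$.
\end{maintheorem}

We record some consequences and limitations.

\begin{itemize}
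\item[1.] In the regime of \cite{GN}, where $N\to\infty$ before $t\to\infty$, a diagonal argument turns \eqref{main1} into $|\Gamma_N(t)|\sim\beta_c^{-1}W_N\,te^{\beta_ct}$. The assumptions do not force $W_N$ to converge in law. Whenever it does, so do the normalized level sets.

\item[2.] Inverting (i) locates the order statistics. On the same event, the $j$-th largest value of $\phi$ in $U$ is $m_N-t_j+O(R(t_j)^{-c})$, for every $j$ such that the equation $W_N(U)\,te^{\mu t-t^2/2n}=\beta_cj$ has a solution $t_j\in[2t_0,n/2t_0]$.

\item[3.] Part (ii) is an equivalence of ensembles which remains valid up to the edge. For $t\gg\sqrt n$, the factor $t/\Phi_N(t)$ is the usual Gaussian factor $(2\pi n)^{-1/2}$. For $t\ll\sqrt n$ it becomes $t/n$. On the frozen side, \eqref{main2} gives $Z_N(\beta)\sim W_N(\beta-\beta_c)^{-2}$ when $n^{-1/2}\ll\beta-\beta_c\ll1$.

\item[4.] Uniformity in $t$ is proved only away from the boundary, where Assumption \ref{a2} applies. The exponent $c$ that we obtain is small, and we do not identify the fluctuations.
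\end{itemize}

\subsection{Previous works}

\subsubsection{Branching Brownian motion and branching random walk}
For branching Brownian motion, the linear prefactor in \eqref{main1} was found by Cortines, Hartung and Louidor \cite{CHL} at large fixed depth. For the limiting extremal process, Mytnik, Roquejoffre and Ryzhik \cite{MRR} obtained $1$-stable fluctuations, and Hartung, Louidor and Wu \cite{HLW} proved almost sure asymptotics. The result closest to \eqref{main1} is due to Flath \cite{Fl}, who proved the corresponding convergence in probability for branching Brownian motion at each sublinear depth.

For branching random walks, the analogue of \eqref{main2} was established by Pain \cite{Pa}, building on Madaule \cite{Ma}. At linear depths, Theorem \ref{thm2}(ii) corresponds to the uniform local limit theorem of Biggins \cite{Bi}. The shapes of our formulas thus come from trees, where the proofs rest on the branching property.

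\subsubsection{Two-dimensional discrete Gaussian free field}
Ding and Zeitouni \cite{DZ} showed that the extremal level sets grow exponentially. Biskup and Louidor described the extremal process and the frozen phase \cite{BL1}, as well as the level sets at depth proportional to $n$ \cite{BL2}. Biskup, Gufler and Louidor \cite{BGL} identified the law, on the scale $\sqrt n$, of the depth of a point sampled from the critical Gibbs measure. These works use the Gibbs-Markov property.

\subsubsection{General log-correlated fields}
Assumptions \ref{a1} and \ref{a2} were introduced by Ding, Roy and Zeitouni \cite{DRZ}. The best earlier estimate on extremal level sets that we know under these assumptions is the one in \cite{GN}. Junnila, Lambert and Webb \cite{JLW} related thick points to multiplicative chaos at a fixed subcritical parameter. Their fields may be non-Gaussian, but must satisfy precise asymptotics for exponential moments.

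\subsection{Notations}
The constants $c,C>0$ and those implicit in $O(\cdot)$ and $\asymp$ may change from line to line. Unless stated otherwise, they depend only on $d$, $\delta$ and $K(\delta/2)$. We always take $N$ large; for bounded $N$, Theorem \ref{thm2} is vacuous once $C$ is large. For a measure $\cM$ we write $\cM(f)=\int f\,d\cM$. For a function $F$ of the field we write $\|\nabla F\|_1=\sum_x|\partial F/\partial\phi_x|$.

\subsection{Idea of proof}
We weight each site by the inverse of the Gaussian factor at its value. This gives a random measure $\cM$ on depths, and the goal becomes $\cM(dy)\approx W_N\,y\,dy$.

Averages of the field over shrinking cubes around a site $v$ form a path, whose covariance is Brownian up to a bounded error. This device, and the barrier that we impose on the paths, are classical \cite{Br,BDG,BL1}. Under the exponential weights, the bounded errors produce factors of order one. We therefore never compare $\cM$ with its conditional expectation given a coarse field. We compare two depths of the same field, so that these factors are common to both sides.

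\medskip\noindent
\textbf{Moving one point.} Condition on the path of $v$ at a few well separated times, and move these values. Regression shows that distant sites respond only at the order of the change in the \emph{slopes} of the path. A long path can thus be moved far with little effect on them. Nearby sites move with $v$, but a truncated second moment bound, as in \cite{Be}, shows that they carry negligible mass.

\medskip\noindent
\textbf{Local flatness.} Moving only the endpoint gives an integration by parts formula for $\cM$. We apply it to powers of a self-normalized difference, in the manner of Chatterjee \cite{Ch}. It follows that the density of $\cM$ is nearly constant on windows slightly shorter than their depth. The failure probability is small enough for a union bound.

\medskip\noindent
\textbf{Linear growth.} To pass from depth $t$ to depth $2t$, the path must be moved without meeting the barrier. At well separated times, its density is close to that of a Brownian bridge. A positive bridge is the norm of a three dimensional one, and in three dimensions the endpoint can simply be translated. The mass of positive bridges is nearly proportional to the endpoint, which produces the factor $t$.

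\subsection{Organization of the paper}
Section \ref{s2} collects the quoted results and the basic estimates. Local flatness is proved in Section \ref{s3}, and linear growth in Section \ref{s4}. The main theorems follow in Section \ref{s5}. Section \ref{s6} proves the ballot estimate.

\section{Preliminaries}\label{s2}

\subsection{Results from the literature}

\begin{lemma}[Slepian's and Kahane's inequalities, see \cite{K}]\label{compare}
Let $X,X'$ be centered Gaussian vectors with $\cov(X_i,X_j)\le\cov(X_i',X_j')$ for all $i,j$.
\begin{enumerate}
\item[(a)] If the variances agree, and the functions $f_i:\R\to[0,1]$ are all non-increasing or all non-decreasing, then $\E\prod_if_i(X_i)\le\E\prod_if_i(X_i')$.
\item[(b)] For $p_i\ge0$, we have $\E\exp(-\sum_ip_ie^{X_i-\var X_i/2})\le\E\exp(-\sum_ip_ie^{X'_i-\var X'_i/2})$.
\end{enumerate}
\end{lemma}

Part (a) follows from the usual statement for orthants by writing each $f_i$ as a mixture of indicators. Part (b) extends to integrals of piecewise continuous fields by Riemann sums.

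\begin{lemma}[{\cite[Proposition 1.1]{DRZ}}]\label{drz}
Under Assumption \ref{a1}, $\P(\max_v\phi_v\ge m_N+x)\le Cxe^{-\beta_cx}$ for $x\ge1$, where $C$ depends only on $d$ and $K_0$.
\end{lemma}

The next statement is the Seneta-Heyde theorem for a $*$-scale invariant field.

\begin{lemma}[\cite{DRSV1,DRSV2}]\label{drsv}
There are continuous centered Gaussian fields $X_r$ on $\R^d$, $r\ge1$, with variance $r$ and covariance $r\wedge\log_+(1/|z-z'|)+O(1)$, such that
\[
\mathcal W_r=\sqrt r\int_{[0,1]^d}e^{\beta_cX_r(z)-dr}\,dz
\]
converges in probability, as $r\to\infty$, to an almost surely positive limit.
\end{lemma}

\subsection{Paths and the barrier}\label{paths}
Until Section \ref{boundary}, we suppose only Assumption \ref{a2}, and fix $\delta$ and $U\subseteq V_N^\delta$. Put $V'=V_N^{\delta/2}$.

For $v\in V_N^\delta$ and real $j\in[0,n]$, take the largest dyadic cube containing $v$ whose side is at most $\max\{1,\delta Ne^{-j}/2\}$. It lies in $V'$. Let $S_j(v)$ be the average of $\phi$ over this cube, and put
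\[
Y_j(v)=\mu j-S_j(v).
\]
In particular, $Y_n(v)=m_N-\phi_v$ is the depth of $v$.

If two cubes of sides $a,a'$ contain $u$ and $v$ respectively, the average of $\log_+|x-x'|$ over them is $\log\max\{a,a',|u-v|\}+O(1)$. Hence, for $u,v\in V_N^\delta$ and $x\in V'$,
\begin{equation}\label{cov}
\cov(S_i(u),S_j(v))=i\wedge j\wedge\ell(u,v)+O(1),\qquad \cov(\phi_x,S_j(v))=j\wedge\ell(x,v)+O(1).
\end{equation}
Define
\[
\lambda_j=\log\big(2+j\wedge(n-j)\big),\qquad \Xi=\sup_{v\in V_N^\delta,\ j\in[0,n]}\big(-Y_j(v)-2\lambda_j\big).
\]

\begin{lemma}\label{barrier}
For $x\ge0$ we have $\P(\Xi>x)\le Ce^{-x}$.
\end{lemma}

\begin{proof}
The averages at time $j$ are indexed by a box of side $M\asymp e^j$. By \eqref{cov}, they satisfy Assumption \ref{a1} with a uniform constant. Since $\log(1+j)\ge(j/n)\log n$, we have $m_M\le\mu j+C$. Lemma \ref{drz} gives
\[
\P\big(\max_vS_j(v)>\mu j+2\lambda_j+x\big)\le Ce^{-x-2\lambda_j}.
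\]
Each dyadic side is used during a time interval of bounded length. Summing over the sides proves the claim.
\end{proof}

For a parameter $L\in[2,n]$, write $\cG=\{\Xi\le L\}$. We call $F$ \emph{admissible} if it is a $C^1$ function of $(\phi_x)_{x\in V'}$ which vanishes outside $\cG$ and satisfies
\[
\|F\|_*:=\sup\big(|F|+\|\nabla F\|_1\big)<\infty .
\]
The function $\Xi$ is $1$-Lipschitz for the supremum norm. By mollification, there is an admissible $\chi$ with values in $[0,1]$ such that $\chi=1$ on $\{\Xi\le L-2\}$ and $\|\nabla\chi\|_1\le1$.

\subsection{Conditioning on a path}

\begin{lemma}\label{regress}
Let $0=k_{-1}<k_0<\dots<k_r=n$ and $\Delta_i=k_i-k_{i-1}$, and suppose that $\sum_i1/\Delta_i$ is at most a small constant. Let $\xi$ be a linear function of $\phi$ with $\cov(\xi,S_{k_i}(v))=k_i\wedge l+O(1)$ for all $i$, where $l\in[0,n]$. For $x\in\R^{r+1}$ put $x_{-1}=0$, and let $\bar x$ be the piecewise linear interpolation of the points $(k_i,x_i)$. Then
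\[
\Big|\E\big[\xi\mid S_{k_i}(v)=x_i,\ 0\le i\le r\big]-\bar x(l)\Big|\le C\sum_{i=0}^r\frac{|x_i-x_{i-1}|}{\Delta_i}.
\]
\end{lemma}

\begin{proof}
The covariance matrix of $(S_{k_i}(v))$ is $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0=(k_i\wedge k_j)$ and $\Sigma_1$ has bounded entries. The matrix $\Sigma_0^{-1}$ represents the form $\sum_i(x_i-x_{i-1})^2/\Delta_i$. The sum of the absolute values of its entries is therefore small, and $\Sigma_0^{-1}\Sigma_1$ has norm at most $1/2$ on $\ell^1$. It follows that
\[
\|\Sigma^{-1}x\|_1\le2\|\Sigma_0^{-1}x\|_1\le4\sum_i|x_i-x_{i-1}|/\Delta_i .
\]
Write $\bar x(l)=h\cdot x$. Then $\|h\|_1\le1$ and $\Sigma_0h=(k_i\wedge l)_i$. So the vector of covariances of $\xi$ is $\Sigma h+e$ with $\|e\|_\infty\le C$. The conditional mean equals $h\cdot x+e\cdot\Sigma^{-1}x$, which proves the lemma.
\end{proof}

We use this in two ways. First, let $\P_{v,\tau}$ be the law of $\phi$ given $Y_n(v)=\tau$. For $\tau\in[-2n,m_N]$,
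\begin{equation}\label{bridge}
\E_{v,\tau}Y_j(v)=\frac{\tau j}n+O(1),\qquad \cov_{v,\tau}(Y_i(v),Y_j(v))=i\wedge j-\frac{ij}n+O(1).
\end{equation}
Suppose that we also condition on $Y_k(v)=y$, where $k$ and $n-k$ are large and the slopes $y/k$ and $(\tau-y)/(n-k)$ are bounded. The mean and covariance of $Y(v)$ are then within $O(1)$ of those of Brownian motion under the same conditioning. For the covariances, apply Lemma \ref{regress} with $x_i=\cov(S_{k_i}(v),S_j(v))$.

Second, consider times $k=k_0<\dots<k_q<k_{q+1}=n$ satisfying the hypothesis of the lemma, with $q\ge0$. Suppose the gaps between $k_0,\dots,k_q$ are equal and at most $n-k_q$. Put $s=n-k$. For admissible $F$, let $F_v(y)$ be its conditional expectation given $Y_{k_i}(v)=y_i$ for $0\le i\le q+1$.

Let $y$ move along a Lipschitz curve with $|\dot y_i|\le(k_i-k)/s$ for all $i$. The conditional law of $\phi$ then changes by a translation. By Lemma \ref{regress}, the coordinate $\phi_x$ moves at speed at most $((\ell(x,v)-k)_++C(q+1)^2)/s$. Consequently,
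\begin{equation}\label{move}
\Big|\frac{d}{d\tau}F_v(y(\tau))\Big|\le\E[\cD_vF\mid y(\tau)],\qquad \cD_vF:=\frac1s\sum_{x\in V'}\Big(C(q+1)^2+(\ell(x,v)-k)_+\Big)\Big|\frac{\partial F}{\partial\phi_x}\Big|.
\end{equation}

\subsection{The weighted density of states}\label{weighted}
Define
\[
\omega(y)=\exp\Big(\frac{(m_N-y)_+^2-m_N^2}{2n}\Big),\qquad \cM=\sum_{v\in U}\omega(Y_n(v))\,\delta_{Y_n(v)} .
\]
For $y\le m_N$ we have $\omega(y)^{-1}=e^{\mu y-y^2/2n}$. Let $\pi_v(\tau)$ be $\omega(\tau)$ times the density of $Y_n(v)$ at $\tau$. For non-negative random variables $G_v$,
\begin{equation}\label{palm}
\E\sum_{v\in U}\omega(Y_n(v))\,G_v=\sum_{v\in U}\int\pi_v(\tau)\,\E_{v,\tau}G_v\,d\tau .
\end{equation}
Since $e^{-m_N^2/2n}\asymp n^{3/2}N^{-d}$ and $\var\phi_v=n+O(1)$,
\begin{equation}\label{pi}
\pi_v(\tau)\asymp nN^{-d},\qquad |(\log\pi_v)'(\tau)|\le C/n\qquad\text{for }\tau\in[-2n,m_N].
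\end{equation}
The upper bound $\pi_v(\tau)\le CnN^{-d}$ also holds for $\tau>m_N$.

The following ballot estimate is proved in Section \ref{s6}.

\begin{lemma}\label{ballot}
Let $1\le k\le n$. Let $(X_j)_{j\in[0,n]}$ be a centered Gaussian process whose covariance is within $K$ of that of Brownian motion conditioned to vanish at $k$ and $n$. Let $g$ be linear on $[0,k]$ and on $[k,n]$, with values $x,y,z\ge1\vee\lambda_k$ at $0,k,n$. Then
\[
\P\big(X_j+g(j)+2\lambda_j\ge0\text{ for all }j\big)\le C_K\,\frac{xy}{k}\Big(1\wedge\frac{yz}{n-k}\Big).
\]
When $k=n$, the last factor is read as $1$.
\end{lemma}

Let $\Theta$ be linear in $\phi$, with $|\cov_{v,\tau}(Y_j(v),\Theta)|\le b$ for all $j$. Tilting by $e^\Theta$ shifts the mean of the path by at most $b$. Thus \eqref{bridge} and Lemma \ref{ballot}, with $k=n$, give
\begin{equation}\label{tilt}
n\,\E_{v,\tau}[e^\Theta\1_\cG]\le C(L+b)(|\tau|+L+b)\,\E_{v,\tau}e^\Theta\qquad\text{for }\tau\in[-2n,m_N].
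\end{equation}
On $\cG$, the measure $\cM$ is supported in $[-L-2,\infty)$. Taking $\Theta=0$, and using only the bound on $\pi_v$ when $\tau>m_N$, we obtain
\begin{equation}\label{first}
\E[\1_\cG\,\cM(d\tau)]\le C\,\frac{|U|}{N^d}\,L(|\tau|+L)\,d\tau\qquad\text{on }\R .
\end{equation}

We smooth $\cM$ with the probability densities $\psi_w(y)=(\pi w\cosh(y/w))^{-1}$, and write
\[
\rho_w=\psi_w*\cM,\qquad \rho=\rho_1 .
\]
Since $|(\log\psi_w)'|\le1/w$, and $|(\log\omega)'|\le C$ on $[-L-2,\infty)$,
\begin{equation}\label{lip}
|\rho_w'(\tau)|\le\rho_w(\tau)/w,\qquad\text{and}\qquad \|\nabla\rho_w(\tau)\|_1\le C(1+1/w)\,\rho_w(\tau)\quad\text{on }\cG .
\end{equation}

\subsection{A lower bound on the partition function}

\begin{lemma}\label{lower}
Suppose $U$ contains a cube of side at least $\delta N$. For $0<\beta\le\beta_c$ and $1\le x\le n$,
\[
\P\Big(\sqrt n\,N^{-d}\sum_{v\in U}e^{\beta\phi_v-\beta^2n/2}\le e^{-x}\Big)\le Ce^{-cx}.
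\]
For $\beta=\beta_c$, the random variable in this display is $W_N(U)$.
\end{lemma}

\begin{proof}
Call the random variable $Z$. Choose $J=\lceil x\rceil$ cubes in $U$, of side $M\asymp N/J$ and at mutual distance at least $M$. Regard $\phi$ as constant on unit cells. On each cube place an independent copy of the field $X_{\log M}$ of Lemma \ref{drsv}, dilated by $M$. Add to all the copies a common independent centered Gaussian $G$ of variance $\log J+C$.

For large $C$, the resulting covariance is non-negative and dominates that of $\phi$. By Lemma \ref{compare}(b),
\[
\P(Z\le e^{-x})\le e\,\E e^{-e^xZ}\le e\,\E e^{-ce^xZ'},\qquad Z'=J^{-2d}e^{\beta_cG}\sum_{i=1}^J\mathcal W^{(i)}_{\log M}.
\]
Each of the independent variables $\mathcal W^{(i)}_{\log M}$ exceeds $c$ with probability at least $1/2$. Also $\P(\beta_cG<-x/4)\le Ce^{-cx}$. Hence $Z'\ge ce^{-x/2}$ outside an event of probability $Ce^{-cx}$, and the claim follows.
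\end{proof}

\section{Local flatness of the density of states}\label{s3}

Fix $\eta=10^{-3}$ and $\zeta=\eta/8$. In this section and the next we work at depths of order $T$, where $T\le m_N-\delta n$. Write $R=R(T)$, so that $R\ge c$, and put
\[
I=[T/2,\ 4T\wedge(m_N-\delta n/2)],\qquad I_0=[3T/4,\ 3T\wedge(m_N-3\delta n/4)].
\]
The distance from $I_0$ to the complement of $I$ is at least $cT$. The aim of this section is the following.

\begin{proposition}\label{flat}
Let $C\vee R^\zeta\le Q_0\le\sqrt T$. With probability at least $1-C/Q_0$,
\[
|\rho_\e(\tau')-\rho(\tau)|\le CQ_0^{-1/10}\big(\rho(\tau)+Te^{-\log^3Q_0}\big)
\]
for both $\e\in\{1,T^{-1/24}\}$ and all $\tau,\tau'\in I_0$ with $|\tau-\tau'|\le T/Q_0$.
\end{proposition}

\subsection{Scales and negligible terms}
Let $Q$ be a parameter with $C\vee R^\zeta\le Q\le T$, and define $\cG$ and $\chi$ with
\[
L=\log^2Q .
\]
We write $\ngl$ for any quantity bounded by $Ce^{-cL^2}$. Such a quantity absorbs fixed powers of $Q$ and $R$, and also the factor $e^{\log^3Q}$. It need not absorb powers of $T$, so we keep track of those.

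Suppose $\tau\in I$, and let $\Theta$ be linear in $\phi$ with $\var_{v,\tau}\Theta\le\sigma^2$ and $|\cov_{v,\tau}(Y_j(v),\Theta)|\le C\sigma^2$ for all $j$. Applying \eqref{tilt} to $\pm x\Theta/\sigma$ gives, for $x\ge0$,
\begin{equation}\label{tail}
n\,\P_{v,\tau}\big(\cG,\ |\Theta-\E_{v,\tau}\Theta|\ge x\sigma\big)\le CT(L+x\sigma)^2e^{-x^2/2}.
\end{equation}
Put $\sigma_j^2=j(n-j)/n$. By \eqref{bridge}, the bound \eqref{tail} applies to $\Theta=Y_j(v)$ whenever $\sigma^2\ge\sigma_j^2+C$.

We parametrize times by $k(H)=n^2/(n+H)$, for $H>0$. If $k=k(H)$ and $s=n-k$, then
\begin{equation}\label{scales}
\frac1s=\frac1n+\frac1H,\qquad \frac{k}{n\sigma_k}=\frac{\sigma_k}{s}=\frac1{\sqrt H},\qquad \sigma_k^2\asymp k\wedge s\asymp H\wedge\frac{n^2}H .
\end{equation}
In particular,
\begin{equation}\label{scales2}
\sigma_k\asymp R,\qquad Tk/n\asymp R,\qquad s\asymp RT=n\wedge T^2\qquad\text{when }H=T^2.
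\end{equation}
Multiplying or dividing $H$ by $a\ge1$ changes each of $k$, $s$ and $\sigma_k^2$ by a factor of at most $a$.

The next lemma controls the sites near $v$ in \eqref{move}. We prove it at the end of the section. Write $c_v=\omega(Y_n(v))\1\{Y_n(v)\in I\}$.

\begin{lemma}\label{near}
Let $T^2/Q\le H'\le T^2/L^6$ and $H'\le H\le QT^2$. Put $k=k(H)$, $k'=k(H')$ and $s=n-k$. Let $E_v$ be events such that
\begin{equation}\label{nearhyp}
n\,\P_{v,\tau}\big(\cG\cap E_v,\ Y_j(v)<L^2\big)\le T\ngl\qquad\text{for }v\in U,\ \tau\in I,\ j\in[k,k').
\end{equation}
Then
\[
\frac1s\,\E\Big[\1_\cG\max_{x\in V'}\sum_{v\in U}c_v\1_{E_v}(\ell(x,v)-k)_+\Big]\le T\ngl .
\]
\end{lemma}

When $H=H'$, the hypothesis \eqref{nearhyp} is vacuous and the events $E_v$ can be omitted.

\subsection{Integration by parts}

\begin{lemma}\label{ibp}
Let $Q\le\sqrt T$ and $w=T/Q$. Let $f$ be a $C^1$ function supported in $I$ with $|f|\le1$, and let $F$ be admissible. Then
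\[
\big|\E[F\cM(f')]\big|\le\frac{Q^{-1/3}}{w}\,\E\big[(|F|+\|\nabla F\|_1)\,\cM(|f|)\big]+T\ngl\,\|F\|_* .
\]
\end{lemma}

\begin{proof}
Take $H=T^2/Q$ and $k=k(H)$. By \eqref{scales}, $\sigma_k^2\ge cQ$, so \eqref{move} applies with $q=0$. Let $p_v(y\mid\tau)$ be the density of $Y_k(v)$ under $\P_{v,\tau}$. We use \eqref{palm} and integrate by parts in $\tau$:
\[
\E[F\cM(f')]=-\sum_v\iint f(\tau)\,\pi_v(\tau)\,p_v(y\mid\tau)\,\big(\mathcal S\,F_v(y,\tau)+\partial_\tau F_v(y,\tau)\big)\,dy\,d\tau ,
\]
where $\mathcal S=\partial_\tau\log(\pi_v(\tau)p_v(y\mid\tau))$.

The conditional mean of $Y_k(v)$ has slope $O(k/n)$ in $\tau$, and its conditional standard deviation is comparable to $\sigma_k$. If $z$ denotes the standardized value of $y$, then \eqref{pi} and \eqref{scales} give
\[
|\mathcal S|\le C/n+C|z|/\sqrt H .
\]
For $|z|\le L$, this is at most $Q^{-1/3}/w$. For $|z|>L$, it is at most $C|z|\sqrt Q/T$. By \eqref{tail}, the latter region contributes at most $|I|\cdot T\ngl\cdot T^{-1}\|F\|_*=T\ngl\|F\|_*$.

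We bound $\partial_\tau F_v$ by \eqref{move}. The first part of $\cD_vF$ contributes at most $(C/s)\E[\|\nabla F\|_1\cM(|f|)]$, and $w/s=w/n+w/H\le C/Q$. The second part contributes at most $T\ngl\|F\|_*$, by Lemma \ref{near} with $H'=H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
\textbf{Step 1. One comparison.} Let $Q_0\le Q\le\sqrt T$, $w=T/Q$ and $Q^{-1/12}\le w'\le w$. For $\tau,\tau'\in I_0$ with $|\tau-\tau'|\le2w$, put
\[
A=\rho_{w'}(\tau'),\qquad B=\rho_w(\tau),\qquad a=Te^{-\log^3Q},\qquad X=\frac{A-B}{A+B+a}.
\]
Let $f_0$ be the primitive of $\psi_{w'}(\cdot-\tau')-\psi_w(\cdot-\tau)$ which vanishes at $\pm\infty$. Then $|f_0|\le1\wedge Cw\psi_w(\cdot-\tau)$. Multiply $f_0$ by a cutoff with values in $[0,1]$ and derivative $O(1/T)$, supported in $I$ and equal to $1$ within distance $cT$ of $I_0$. The resulting function $f$ satisfies
\[
\cM(|f|)\le CwB,\qquad \E\big[\1_\cG\,|A-B-\cM(f')|\big]\le T\ngl .
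\]
The second bound follows from \eqref{first}, because the kernels have mass $O(e^{-cQ})$ where the cutoff differs from $1$.

For an even integer $p\ge2$, take $F=\chi^pX^{p-1}/(A+B+a)$. By \eqref{lip},
\[
|F|+\|\nabla F\|_1\le C_p\,Q^{1/12}\,\frac{|\chi X|^{p-2}}{A+B+a}.
\]
Since $F\cdot(A-B)=(\chi X)^p$ and $T\ngl/a=\ngl$, Lemma \ref{ibp} yields
\[
\E(\chi X)^p\le C_pQ^{-1/4}\,\E|\chi X|^{p-2}+C_p\ngl .
\]
H\"older's inequality now gives $\|\chi X\|_{L^p}\le C_pQ^{-1/8}$. By Markov's inequality and Lemma \ref{barrier}, we conclude that for every $p$,
\begin{equation}\label{onepair}
\P\big(|A-B|>Q^{-1/10}(B+a)\big)\le C_pQ^{-p}.
\end{equation}

\textbf{Step 2. Chaining.} Put $Q_{i+1}=Q_i^2\wedge\sqrt T$ and $w_i=T/Q_i$, stopping when $Q_i=\sqrt T$. At level $i$ we use \eqref{onepair} with $Q=Q_i$ and $w'=w_{i+1}$, except at the last level, where we take $w'\in\{1,T^{-1/24}\}$.

A grid of mesh $w'/Q_i$ in $I_0$ has at most $Q_i^C$ points. For a large fixed $p$, all the comparisons at level $i$ between grid points therefore hold outside an event of probability $C/Q_i$. By \eqref{lip} they extend, up to a constant factor in the error, to all $\tau,\tau'\in I_0$ with $|\tau-\tau'|\le w_i$.

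The failure probabilities sum to at most $C/Q_0$, and the relative errors sum to at most $CQ_0^{-1/10}$. Thus both $\rho_\e(\tau')$ and $\rho(\tau)$ are within $CQ_0^{-1/10}(\rho_{w_0}(\tau)+Te^{-\log^3Q_0})$ of $\rho_{w_0}(\tau)$. This implies the proposition.
\end{proof}

\subsection{The mass near a site}

\begin{proof}[Proof of Lemma \ref{near}]
Let $\cJ=\{k,k+1,\dots\}\cap[k,n]$ and $z_j=L^2\max\{1,j/k'\}$. By \eqref{scales} and \eqref{scales2}, $k'\wedge s\le CQR^2$. Hence, for each fixed $c>0$,
\begin{equation}\label{sumz}
\sum_{j\in\cJ}e^{-cz_j}\le C(1+k'\wedge s)\,e^{-cL^2}=\ngl .
\end{equation}
We first check that
\begin{equation}\label{low}
n\,\P_{v,\tau}\big(\cG\cap E_v,\ Y_j(v)<z_j\big)\le TQ^Ce^{-cz_j}\qquad\text{for }j\in\cJ,\ \tau\in I .
\end{equation}
For $j<k'$ this is \eqref{nearhyp}. For $j\ge k'$, note that $\sigma_{k'}$ is large and that $Tk'/n=\sigma_{k'}T/\sqrt{H'}\ge L^3\sigma_{k'}$. So $Y_j(v)$ has mean at least $L^3\sigma_{k'}j/3k'$ and variance at most $2\sigma_{k'}^2j/k'$. Now \eqref{low} follows from \eqref{tail} with $x=\sqrt{z_j}$.

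We have $(\ell-k)_+\le\sum_{j\in\cJ}\1\{\ell\ge j\}$ for $\ell\le n$. It therefore suffices to estimate
\[
\mathcal N_j=\max_{x\in V'}\sum_{v:\,\ell(x,v)\ge j}c_v\1_{E_v},\qquad j\in\cJ .
\]
Fix $j$, and call $v$ \emph{good} if $Y_i(v)\ge z_i$ for all $i\in\cJ$ with $i\ge j$. By \eqref{palm} and \eqref{low}, the other sites contribute at most $T^2Q^C\sum_{i\ge j}e^{-cz_i}$ to $\E[\1_\cG\mathcal N_j]$. The square of the contribution of the good sites to $\mathcal N_j$ is at most
\[
P_j=\sum_{u,v:\ \ell(u,v)\ge j-1}c_uc_v\1\{v\text{ is good}\}.
\]

For each pair in this sum, choose $i\in\cJ$ with $i\ge j$ and $|\ell(u,v)-i|\le1$. Cover $I$ by $C(1+T/\sqrt n)$ subintervals of length at most $\sqrt n$. To each corresponds some $\beta\in[\delta/2,\mu]$ such that, when $Y_n(u)$ lies in it,
\[
c_u\le Cn^{3/2}N^{-d}e^{\beta\phi_u-\beta^2n/2}.
\]
If $v$ is good, then $\beta\phi_u\le\Theta+\beta\mu i-\beta z_i$, where $\Theta=\beta(\phi_u-S_i(v))$. By \eqref{cov}, $\Theta$ has bounded covariance with the whole path of $v$, and $\var\Theta=\beta^2(n-i)+O(1)$. So $\E_{v,\tau}e^\Theta\le Ce^{\beta^2(n-i)/2}$, and \eqref{tilt} applies with $b=O(1)$. Using $\beta\mu-\beta^2/2\le\mu^2/2$, we get
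\[
n\,\E_{v,\tau}\big[\1_\cG\,c_u\1\{v\text{ is good}\}\big]\le CLT(1+T/\sqrt n)\,n^{3/2}N^{-d}e^{\mu^2i/2-cz_i}.
\]
Given $v$ and $i$, there are at most $Ce^{d(n-i)}$ choices of $u$. Moreover,
\[
n^{3/2}e^{(\mu^2/2-d)i}\le Cn^{\frac32(n-i)/n}\le C(1+s)^{3/2},
\]
because $n^{r/n}\le1+r$ for $0\le r\le n$. Finally, $s\le CQ(n\wedge T^2)$ implies that $(1+T/\sqrt n)(1+s)^{3/2}\le Q^CT^2$. Summing over $u$ and $v$ and integrating over $\tau\in I$ gives
\[
\E[\1_\cG P_j]\le Q^CT^4\sum_{i\in\cJ,\,i\ge j}e^{-cz_i}.
\]
Since $z_i$ is non-decreasing, the Cauchy-Schwarz inequality and \eqref{sumz} now show that $\sum_j\E[\1_\cG\mathcal N_j]\le T^2\ngl$. Dividing by $s\ge cT/Q$ finishes the proof.
\end{proof}

\section{Linear growth of the density of states}\label{s4}

\begin{proposition}\label{linear}
Let $W_*=\rho(\sqrt n)/\sqrt n$ and $t_0\ge C$. With probability at least $1-Ct_0^{-c}$,
\[
\Big|\frac{\rho(t)}t-W_*\Big|\le CR(t)^{-c}(1+W_*)\qquad\text{for all }t\in[t_0,n/t_0].
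\]
\end{proposition}

In this section $R=R(T)$ is large, so that $I=[T/2,4T]$, and we take $Q=R$. For admissible $F$, the measure $\E[F\cM(d\tau)]$ has density
\[
\Lambda_F(\tau)=\sum_{v\in U}\pi_v(\tau)\,\E_{v,\tau}F .
\]
The key fact is that this density is nearly linear, for every choice of $F$.

\begin{lemma}\label{bessel}
For every admissible $F\ge0$ and all $\tau,\tau'\in I$,
\[
\Big|\frac{\Lambda_F(\tau)}\tau-\frac{\Lambda_F(\tau')}{\tau'}\Big|\le CR^{-\eta/2}\|F\|_* .
\]
\end{lemma}

We first show how the proposition follows.

\begin{proof}[Proof of Proposition \ref{linear}]
For $\tau,\tau'\in[T,2T]$, put $A=\rho(\tau)/\tau$, $B=\rho(\tau')/\tau'$ and $X=(A-B)/(1+A+B)$. Integrate Lemma \ref{bessel} against the symmetric kernel $\psi_1$, using \eqref{first} for the tails outside $I$. This gives
\[
|\E[F(A-B)]|\le CR^{-\eta/2}\|F\|_* .
\]
By \eqref{lip}, the functions $F=\chi(1+X)$ and $F=\chi$ both have $\|F\|_*\le C$. Subtracting the two resulting bounds gives
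\[
\E[\chi X^2]\le\E[\chi X(A-B)]\le CR^{-\eta/2}.
\]
Together with Lemma \ref{barrier}, this shows that $|\log(1+A)-\log(1+B)|\le CR^{-\eta/8}$ outside an event of probability $CR^{-\eta/4}$.

Apply this with $\tau=T$ and with $\tau'$ in a grid of mesh $TR^{-\zeta}$, which has $O(R^{\eta/8})$ points. Between the grid points, use Proposition \ref{flat} with $Q_0=R^\zeta$. With probability at least $1-CR^{-c}$, the function $\log(1+\rho(t)/t)$ then oscillates by at most $CR^{-c}$ on $[T,2T]$.

Now take $T=2^i\sqrt n$ with $i\in\Z$, so that $R=2^{-|i|}\sqrt n$. Both the oscillations and the failure probabilities form geometric series. Summing them outward from $\sqrt n$ proves the claim.
\end{proof}

For Lemma \ref{bessel} we need two classical facts; see \cite[Chapters VI and XI]{RY}. Brownian motion killed at zero has transition density
\begin{equation}\label{killed}
\frac2{\sqrt{2\pi s}}\,e^{-(a^2+a'^2)/2s}\sinh(aa'/s),\qquad a,a'>0 .
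\end{equation}
Its bridges are those of the three dimensional Bessel process. Thus the bridge from $a$ to $a'$ in time $s$ has the law of
\begin{equation}\label{lift}
\big|(1-r/s)\,a\theta+(r/s)\,a'\mathbf e+\mathbf b_r\big|,\qquad 0\le r\le s .
\end{equation}
Here $\mathbf e\in\R^3$ is a fixed unit vector, $\mathbf b$ is a standard Brownian bridge in $\R^3$, and $\theta$ is an independent unit vector with density proportional to $e^{aa'\theta\cdot\mathbf e/s}$.

\begin{proof}[Proof of Lemma \ref{bessel}]
Put $H=T^2R^{2\eta}$, $H'=T^2R^{-2\eta}$, $k=k(H)$, $k'=k(H')$ and $s=n-k$. By \eqref{scales2}, for $j\in[k,k']$,
\[
cR^{1-\eta}\le\sigma_j\le CR^{1+\eta},\qquad Tj/n\le CR^{1+2\eta}.
\]
We also have $Tk'/n\ge cR$, $s\ge cRT$ and $n-k'\ge cR^{1-2\eta}T$. The identity $k'-k=n^2(H-H')/((n+H)(n+H'))$ shows that $cR^2\le k'-k\le CR^{2+2\eta}$. Set
\[
q=\lceil R^{1/5}\rceil,\qquad \Delta=\frac{k'-k}q,\qquad k_i=k+i\Delta\quad(0\le i\le q),\qquad D=L\sqrt\Delta .
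\]
Then $cR^{1.8}\le\Delta\le k\wedge(n-k')$ and $R^{0.9}\le D\le R^{0.902}$. In particular, \eqref{move} applies to these times. Write $y=(y_0,\dots,y_q)$ for the vector $(Y_{k_i}(v))_{i\le q}$.

\textbf{Step 1. Comparison with a Brownian bridge.} Let $p_v(y\mid\tau)$ be the density of $y$ under $\P_{v,\tau}$. Let $p(y\mid\tau)$ be the corresponding density for the Brownian bridge from $0$ to $\tau$ in time $n$.

The inverse covariance matrix of $p$ has operator norm at most $4/\Delta$. By \eqref{bridge}, the two covariance matrices differ by $O(q)$ in operator norm, and the two means differ by $O(\sqrt q)$ in Euclidean norm. If $\|y\|_\infty\le R^{1.1}$, then $y$ is within Euclidean distance $z=C\sqrt q\,R^{1.1}$ of both means. For such $y$,
\begin{equation}\label{ratio}
\Big|\log\frac{p_v(y\mid\tau)}{p(y\mid\tau)}\Big|\le C\Big(\frac{q^2}\Delta+\frac{qz^2}{\Delta^2}+\frac{\sqrt q\,z}\Delta\Big)\le CR^{-1/2}.
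\end{equation}

\textbf{Step 2. Few paths approach the barrier.} Join the points $(k_0,y_0),\dots,(k_q,y_q),(n,\tau)$ by independent Brownian bridges. Let $\Pi(y,\tau)$ be the probability that the resulting path stays above $D$. Let
\[
\cT=\{y_0\le2L\sigma_k,\ \|y\|_\infty\le R^{1.05}\}.
\]
We claim that
\begin{equation}\label{touch}
n\,\E_{v,\tau}\big[\1_\cG(1-\Pi\1_\cT)\big]\le TR^{-1/20}\qquad\text{for }\tau\in I .
\end{equation}
By \eqref{scales}, $Tk/n=R^{-\eta}\sigma_k$ and $Tk'/n=R^\eta\sigma_{k'}$. So \eqref{tail} shows that the events $\cT^c$ and $\{y_q<Tk'/4n\}$ contribute at most $T\ngl$.

If $y_q\ge Tk'/4n$ and all $y_i\ge2D$, the reflection principle gives
\[
1-\Pi\le qe^{-2D^2/\Delta}+e^{-2(y_q-D)(\tau-D)/(n-k')}\le qe^{-2L^2}+e^{-cT^2/H'}=\ngl .
\]
By \eqref{tilt}, this case also contributes at most $T\ngl$.

There remains the event that $y_i<2D$ for some $i$. Since $\lambda_{k_i}\le C\log R$, on $\cG$ we then have $|y_i|\le2D$. This has probability at most $CD/\sigma_{k_i}$. Condition on such a value of $y_i$. By the discussion after \eqref{bridge} and Lemma \ref{ballot}, the conditional probability of $\cG$ is at most $C\frac{LD}{k_i}\cdot\frac{DT}{n-k_i}$. The total contribution is therefore at most
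\[
CLT\sum_{i=0}^q\frac{D^3}{\sigma_{k_i}^3}\le CLT\,R^{0.2+2.706-2.997},
\]
which proves \eqref{touch}.

\textbf{Step 3. Lifting to three dimensions.} Let $D<y_0\le2L\sigma_k$, and put $a=y_0-D$ and $a'=\tau-D$. Consider the measure $p(y\mid\tau)\Pi(y,\tau)\,dy$. Its $y_0$-marginal has density equal to \eqref{killed} times $\sqrt{n/k}\,e^{\tau^2/2n-y_0^2/2k}$. Given $y_0$, the values $y_i-D$ are distributed as \eqref{lift} at the times $k_i-k$. Uniformly in $\tau\in I$,
\[
\frac{aa'}s\le8LR^{-\eta},\qquad \frac{\tau^2}{2n}-\frac{a'^2}{2s}=-\frac{\tau^2}{2H}+O\Big(\frac{TD}s\Big)=O(R^{-\eta}),\qquad \frac{a'}\tau=1+O(R^{-\eta}).
\]
Up to a factor $1+O(LR^{-\eta})$, the marginal density is therefore $\tau g(y_0)$, for a function $g$ which does not depend on $\tau$. Up to the same factor, $\theta$ may be taken uniform on the sphere.

Accordingly, let $\theta$ be uniform, put $r_i=(k_i-k)/s$, and define
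\[
\mathbf y_i(\tau)=D+\big|(1-r_i)\,a\theta+r_i(\tau-D)\,\mathbf e+\mathbf b_{k_i-k}\big|,\qquad 0\le i\le q .
\]
Each $\mathbf y_i(\tau)$ is within $R^{1.02}$ of $|\mathbf b_{k_i-k}|$. The event $\mathcal B=\{\max_i|\mathbf b_{k_i-k}|\le2R^{1.05}\}$ does not depend on $\tau$. It holds whenever $\mathbf y(\tau)\in\cT$, and it implies $\|\mathbf y(\tau)\|_\infty\le R^{1.1}$. For a function $G\ge0$ of $(y,\tau)$, set
\[
\langle G\rangle_\tau=\int_D^{2L\sigma_k}g(y_0)\,\E\big[\1_{\mathcal B}\,G(\mathbf y(\tau),\tau)\big]\,dy_0 .
\]
The preceding discussion and \eqref{ratio} show that
\begin{equation}\label{sandwich}
(1-CLR^{-\eta})\,\E_{v,\tau}[\Pi\1_\cT G]\le\tau\langle G\rangle_\tau\le(1+CLR^{-\eta})\,\E_{v,\tau}[\Pi G].
\end{equation}
Let $\tilde\Lambda(\tau)=\sum_v\pi_v(0)\langle F_v\rangle_\tau$. By \eqref{pi}, $\pi_v(\tau)/\pi_v(0)=1+O(1/R)$. By \eqref{tilt}, $\Lambda_F(\tau)\le CLT\|F\|_*$. Hence \eqref{touch} and \eqref{sandwich} give
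\begin{equation}\label{close}
\big|\tilde\Lambda(\tau)-\Lambda_F(\tau)/\tau\big|\le CL^2R^{-\eta}\|F\|_* .
\end{equation}

\textbf{Step 4. Moving the endpoint.} Each $\mathbf y_i(\tau)$ is $r_i$-Lipschitz in $\tau$, so \eqref{move} applies to the curve $(\mathbf y(\tau),\tau)$. Note that $\Pi\le\1_{E_v}$, where $E_v=\{Y_{k_i}(v)\ge D\text{ for all }i\le q\}$. By the upper bound in \eqref{sandwich},
\[
|\tilde\Lambda(\tau)-\tilde\Lambda(\tau')|\le\frac CT\,\E\sum_vc_v\1_{E_v}\cD_vF .
\]
By \eqref{first}, the first part of $\cD_vF$ contributes at most
\[
\frac CT\cdot\frac{q^2}s\cdot LT^2\|F\|_*\le R^{-1/2}\|F\|_* .
\]
The second part contributes at most $\ngl\|F\|_*$ by Lemma \ref{near}, once we verify \eqref{nearhyp}.

For $j\in[k,k')$, let $\Theta$ be $Y_j(v)$ minus its linear interpolation between the two neighboring times $k_i$. By \eqref{bridge}, $\Theta$ has bounded mean, and its variance and its covariances with the path are $O(\Delta)$. On $E_v$, the inequality $Y_j(v)<L^2$ forces $\Theta\le-D/2=-L\sqrt\Delta/2$. So \eqref{nearhyp} follows from \eqref{tail}. Together with \eqref{close}, this proves the lemma.
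\end{proof}

\section{Proofs of the main theorems}\label{s5}

\subsection{Proof of Theorem \ref{thm2}}
We may assume $t_0\le n^{1/10}$. Indeed, the range $n^{1/10}<t_0\le m_N$ then follows after decreasing $c$, and for larger $t_0$ there is nothing to prove. Below we intersect boundedly many events, each of probability at least $1-Ct_0^{-c}$.

First apply Lemma \ref{barrier} and \eqref{first} with $L=\log^2t_0$. By Markov's inequality, we may assume that
\begin{equation}\label{crude}
\cM\text{ is supported in }[-t_0,\infty),\qquad \int(t_0+|y|)^{-4}\,\cM(dy)\le1 .
\end{equation}
In particular, $\rho_\e(y)\le C\e^{-1}(t_0+|y|)^4$ for $\e\le1$.

\textbf{Step 1. Level sets in terms of $\rho$.} Let $t\in[t_0,m_N-\delta n]$ and $\beta=\mu-t/n\ge\delta$. By the definition of $\omega$,
\[
\omega(t)\,|\Gamma_N(t)\cap U|=\cM(g),\qquad g(y)=\1\{y\le t\}\,e^{-\beta(t-y)-(t-y)^2/2n}.
\]
Let $T$ be the power of two with $T\le t<2T$, and let $\e=T^{-1/24}$. The function $g$ has a unit jump at $t$, and $|g'(y)|\le Ce^{-c|y-t|}$ elsewhere. Hence
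\[
|g-g*\psi_\e|\le Ch\le C\,h*\psi_\e,\qquad h(y)=\e e^{-c|y-t|}+e^{-|y-t|/\e}.
\]
It follows that $\cM(g)=\int g\rho_\e+O(\int h\rho_\e)$. Here $\int g=\beta^{-1}+O(1/n)$ and $\int h=O(\e)$.

Apply Proposition \ref{flat} with $Q_0=\sqrt T$, for all the relevant powers of two $T\ge t_0/2$. This controls $\rho_\e(y)$ for $|y-t|\le\sqrt T$, and \eqref{crude} controls the remaining $y$. Simultaneously for all $t\in[t_0,m_N-\delta n]$, we obtain
\begin{equation}\label{count}
\omega(t)\,|\Gamma_N(t)\cap U|=(1+O(t^{-c}))\,\frac{\rho(t)}\beta+O(e^{-c\log^3t}).
\end{equation}

\textbf{Step 2. Partition functions in terms of $\rho$.} For $\beta\in[\delta,2\beta_c]$, put $t=(\mu-\beta)n$, which may be negative, and $\gamma_t(y)=e^{-(y-t)^2/2n}$. Then
\begin{equation}\label{exact}
e^{-t^2/2n}Z_N(\beta,U)=\cM(\gamma_t)+O(e^{-cn}).
\end{equation}
Indeed, each site with $\phi_v\ge0$ contributes equally to the two sides. The other sites together contribute at most $N^de^{-m_N^2/2n-\beta^2n/2}$ to either side.

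For $|y-t|\le n^{0.51}$ we have $\gamma_t*\psi_1(y)=(1+O(n^{-c}))\gamma_t(y)$. Outside this range, both functions are at most $C\exp(-c|y-t|^{1/30})$. By \eqref{crude},
\begin{equation}\label{part}
e^{-t^2/2n}Z_N(\beta,U)=(1+O(n^{-c}))\int_{|y-t|\le n^{0.51}}\gamma_t(y)\rho(y)\,dy+O(e^{-n^c}).
\end{equation}

\textbf{Step 3. Sublinear depths.} Let $-\sqrt n\le t\le n^{2/3}$, so that $\Phi_N(t)\ge cn$. By \eqref{crude}, the region $y<t_0$ contributes at most $Ct_0^4\le Cn^{2/5}$ to the integral in \eqref{part}. On the rest we use Proposition \ref{linear}. This gives
\begin{equation}\label{part2}
e^{-t^2/2n}Z_N(\beta,U)=\Phi_N(t)\big(W_*+O(n^{-c}(1+W_*))\big).
\end{equation}
For $\beta=\beta_c$ we have $t=O(\log n)$ and $\Phi_N(t)=n(1+O(n^{-c}))$. Therefore
\[
W_N(U)=W_*+O(n^{-c}(1+W_*)).
\]
Let $c'>0$ be smaller than half of each exponent obtained so far. By Lemma \ref{lower}, we may assume that $W_N(U)\ge t_0^{-c'}$. The errors above then become relative errors, with a smaller $c$. In particular,
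\begin{equation}\label{final}
\rho(t)=\big(1+O(R(t)^{-c})\big)\,W_N(U)\,t\qquad\text{for all }t\in[t_0,n/t_0].
\end{equation}
Inserting \eqref{final} into \eqref{count} proves (i), because $\beta=\beta_c+O((t+\log n)/n)$.

Next, note that $\omega(t)^{-1}=e^{\beta t+t^2/2n}$, and that $R(t)\ge\sqrt t$ for $t\le n^{2/3}$. Comparing \eqref{count} and \eqref{final} with \eqref{part2} proves (ii) for $t\le n^{2/3}$.

\textbf{Step 4. Larger depths.} Let $t\in[n^{2/3},m_N-\delta n]$, and let $T$ be as in Step 1. Apply Proposition \ref{flat} with $Q_0=T^{1/5}$, for all such $T$. Since $T^{4/5}\ge n^{0.51}$, formula \eqref{part} becomes
\begin{equation}\label{deep}
e^{-t^2/2n}Z_N(\beta,U)=(1+O(n^{-c}))\sqrt{2\pi n}\,\rho(t)+O(e^{-c\log^3n}).
\end{equation}
By Lemma \ref{lower} with $x=\log^2n$ and a union bound, we may assume that the left side is at least $cne^{-\log^2n}$ for all integers $t$ in this range. By \eqref{deep} and Proposition \ref{flat}, we then have $\rho(t)\ge e^{-2\log^2n}$ throughout the range. So the additive errors in \eqref{count} and \eqref{deep} can be absorbed. Finally, $\Phi_N(t)=(1+O(n^{-c}))\,t\sqrt{2\pi n}$ in this range, and (ii) follows. \qed

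\subsection{Proof of Theorem \ref{thm1}}\label{boundary}
Let $t$ and $\beta$ be the sequences in the statement. Put $g(y)=e^{(\mu-\beta)y-y^2/2n}$ and $J=\int_0^\infty yg(y)\,dy$, and note that $J\to\infty$. Let $a_N$ be one of the three non-decreasing functions
\[
\frac{\beta_c\,\omega(t)}t\,\1\{x\ge m_N-t\},\qquad \frac1Je^{\beta(x-m_N)},\qquad \frac1ne^{\beta_c(x-m_N)} .
\]
Write $A_N(U)=\sum_{v\in U}a_N(\phi_v)$. The third choice gives $W_N(U)$.

\textbf{Step 1. The bulk.} Fix $\delta\in(0,1/10)$ and let $U=V_N^\delta$. We show that $A_N(U)/W_N(U)\to1$ in probability. For the first choice of $a_N$, this is Theorem \ref{thm2}(i).

For the second choice, consider the probability measure $J^{-1}yg(y)\,dy$ on $(0,\infty)$. Since $\mu-\beta\to0$, we can let $t_0\to\infty$ so slowly that $[2t_0,n/2t_0]$ has mass tending to one. Let $g_0=g\1_{[t_0,n/t_0]}$. By \eqref{final}, with probability tending to one,
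\[
\cM(g_0*\psi_1)=\int g_0\rho=(1+o(1))\,W_N(U)\,J .
\]
We have $(\log g)'\to0$ uniformly on $[t_0,n/t_0]$. Hence, for each fixed $L$,
\[
\int_{-L-2}^\infty(|y|+L)\,|g-g_0*\psi_1|\,dy=o(J).
\]
By \eqref{first} and Lemma \ref{barrier}, $\cM(g-g_0*\psi_1)/J\to0$ in probability. By \eqref{exact}, $Z_N(\beta,U)-\cM(g)\to0$. Since $1/W_N(U)$ is tight by Lemma \ref{lower}, the claim follows.

\textbf{Step 2. The boundary.} Let $G$, $G'$ and $(\xi_v)$ be independent standard Gaussians, independent of everything else. For a large constant $b$, and with $X_n$ from Lemma \ref{drsv}, define
\[
\tilde\phi_v=\phi_v+(n+K_0-\var\phi_v)^{1/2}G+bG',\qquad \phi^*_v=X_n(v/N)+(K_0+b^2)^{1/2}\xi_v .
\]
These fields have the same variances. By Assumption \ref{a1}, $\cov(\tilde\phi_u,\tilde\phi_v)\ge\ell(u,v)-K_0+b^2$. For large $b$, this dominates the off-diagonal covariance of $\phi^*$. Also, $\tilde\phi\ge\phi$ on the independent event $\{G,G'\ge0\}$, which has probability $1/4$. By Lemma \ref{compare}(a), for $B\subseteq V_N$ and $x\ge1$,
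\[
\E\big[1-e^{-A_N(B)/x}\big]\le4\,\E\Big[1-\exp\Big(-\frac1x\sum_{v\in B}a_N(\phi^*_v)\Big)\Big].
\]

The field $\phi^*$ is defined on all of $\Z^d$, and its covariance is $\ell(u,v)+O(1)$ on $[-N,2N]^d$. Thus Sections \ref{paths}--\ref{weighted} apply to it with $V_N$ in place of $V_N^\delta$, and with constants depending only on $d$ and $K_0$. Lemma \ref{barrier}, \eqref{first} and \eqref{exact} give, for each fixed $L$,
\begin{equation}\label{bdry}
\limsup_{N\to\infty}\E\big[1-e^{-A_N(B)/x}\big]\le Ce^{-L}+\frac{CL^2}x\,\limsup_{N\to\infty}\frac{|B|}{N^d}.
\end{equation}

Take $B=V_N$, and let $x$ and then $L$ tend to infinity. This shows that $W_N$ is tight. Together with Lemma \ref{lower}, it proves that $\log W_N$ is tight.

Now take $B=V_N\setminus V_N^\delta$ and $x=1$. By \eqref{bdry}, both $A_N(B)$ and $W_N(B)$ tend to zero in probability as $N\to\infty$ and then $\delta\to0$. Combined with Step 1, this gives $A_N(V_N)/W_N\to1$ in probability, which is \eqref{main1} and \eqref{main2}. \qed

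\section{Random walk estimates}\label{s6}

It remains to prove Lemma \ref{ballot}. The Brownian estimate behind it goes back to Bramson \cite{Br}. We include a proof because we need it uniformly in the endpoints. The reduction by adding independent Gaussians follows the comparison arguments of \cite{BZ,DRZ}.

\begin{lemma}\label{curve}
Let $B$ be a Brownian bridge from $x>0$ to $y>0$ in time $r$. For $A>0$, let $f(t)=A\log(1+t\wedge(r-t))$. Then
\[
\P(B+f\ge0\text{ on }[0,r])\le C_A\,xy/r .
\]
\end{lemma}

\begin{proof}
Let $b$ be $B$ minus its mean, and let $\nu=-f''$, a positive measure on $(0,r)$. Since $f$ vanishes at both ends, the Cameron-Martin formula gives
\[
\P(B+f\ge0)\le\E\big[\1\{B\ge0\}\,e^{\int f'\,db}\big]=\E\big[\1\{B\ge0\}\,e^{\int b\,d\nu}\big].
\]
By the reflection principle, $\P(B\ge0)\le2xy/r$. Conditionally on this event, \eqref{lift} and the triangle inequality give a coupling in which $b\le|\mathbf b|$. Since $\int\sqrt{t\wedge(r-t)}\,d\nu(t)\le C_A$, Jensen's inequality yields $\E e^{\int|\mathbf b|\,d\nu}\le C_A$.
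\end{proof}

\begin{proof}[Proof of Lemma \ref{ballot}]
Constants in this proof depend on $K$. Let $b$ be Brownian motion conditioned to vanish at $k$ and $n$, and let $\cJ=(\Z\cap[0,n])\cup\{k,n\}$. Take independent standard Gaussians $G$ and $(\xi_j)_{j\in\cJ}$, and put $a_j^2=\var b_j+K-\var X_j\in[0,2K]$.

The vectors $(X_j+a_j\xi_j)$ and $(b_j+\sqrt KG)$ have equal variances, and the second has larger covariances. With probability at least $c$, we have $a_j\xi_j\ge-\lambda_j$ for all $j\in\cJ$. By Lemma \ref{compare}(a), the probability in the statement is at most
\[
C\,\P\big(b_j+\sqrt K|G|+g(j)+3\lambda_j\ge0\text{ for all }j\in\cJ\big).
\]

Between consecutive times of $\cJ$, the process $b$ differs from its linear interpolation by independent bridges of length at most one. These are independent of $(b_j)_{j\in\cJ}$. With probability at least $c$, the bridge starting at $j$ stays above $-\lambda_j$ for every $j$. At the cost of another constant, we may therefore impose the inequality at all real times, with $C\lambda_j$ in place of $3\lambda_j$.

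On each of $[0,k]$ and $[k,n]$, we have $\lambda_j\le\lambda_k+\log(1+u)$, where $u$ is the distance from $j$ to the ends of that interval. The two pieces of $b$ are independent. Given $G$, apply Lemma \ref{curve} to each piece, with the endpoints $x,y,z$ multiplied by $C(1+|G|)$; this is possible because $x,y,z\ge1\vee\lambda_k$. Integrating over $G$ completes the proof.
\end{proof}

\end{document}
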